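\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newcommand{\frp}{\mathfrak p}
\newcommand{\frq}{\mathfrak q}
\newcommand{\sub}{\subseteq}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ba}{\mathbf a}
\newcommand{\bd}{\mathbf d}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\title{Parabolic orbits on metabelian ideals and triples of flags}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\it Mathematics Subject Classification}: 14L30, 20G15, 16G20}

\begin{document}

\begin{abstract}
Let $k$ be an algebraically closed field and let $P \sub Q$ be groups of block
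upper-triangular matrices in $\GL_n(k)$. Suppose that $Q$ has three diagonal
blocks, which $P$ subdivides into $a_1$, $a_2$ and $a_3$ blocks. By computing
Auslander--Reiten quivers, Goodwin, Hille and R\"ohrle found the triples
$(a_1,a_2,a_3)$ for which $P$ has finitely many orbits on the Lie algebra of the
unipotent radical of $Q$, whatever the block sizes. We give a short,
self-contained proof of their theorem. Row and column operations reduce the
problem to three flags in one vector space, and the classification becomes the
inequality $1/(a_1+1) + 1/a_2 + 1/(a_3+1) > 1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a parabolic subgroup of a reductive group over an algebraically
closed field $k$, and write $\frp_u$ for the Lie algebra of its unipotent
radical. A basic question about a $P$-stable ideal of $\frp_u$ is whether it
consists of finitely many $P$-orbits. Richardson, R\"ohrle and Steinberg
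\cite{RRS} proved that $\frp_u$ itself does when it is abelian. In good
characteristic, the question for an arbitrary $\frp_u$ was settled by Hille and
R\"ohrle \cite{HR} and by J\"urgens and R\"ohrle \cite{JR}. For general linear
groups, a standard approach is to regard the orbits as modules over a
quasi-hereditary algebra, see \cite{HR} and \cite{BH}.

Goodwin, Hille and R\"ohrle \cite{GHR} applied this approach to the metabelian
ideal $\frq_u$ of a parabolic subgroup $Q \supseteq P$ of $\GL_n(k)$ with three
diagonal blocks. The purpose of this paper is to prove their classification by
a direct argument, which treats all the finite cases at once.

\smallskip

The characteristic of $k$ is arbitrary. For a {\em dimension vector}
$\bd = (d_1,\dots,d_t) \in \Z_{\ge1}^t$ with sum $n$, let $P(\bd) \sub \GL_n(k)$
be the group of block upper-triangular matrices with diagonal blocks of sizes
$d_1,\dots,d_t$. A triple $\ba = (a_1,a_2,a_3) \in \Z_{\ge1}^3$ with sum $t$ cuts
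$\bd$ into consecutive segments $\bd^1,\bd^2,\bd^3$ of lengths $a_1,a_2,a_3$. Let
$n_i$ be the sum of the entries of $\bd^i$, and let $\frq_u(\ba,\bd)$ be the Lie
algebra of the unipotent radical $Q_u$ of $Q = P(n_1,n_2,n_3)$. The group
$P(\bd)$ acts on it by conjugation. We compare triples entrywise, and call
$(a_3,a_2,a_1)$ the {\em reverse} of $\ba$. Finally, put
\[
(p,q,r) = (a_1+1,\ a_2,\ a_3+1)
\qquad\text{and}\qquad
\chi(\ba) = \frac1p + \frac1q + \frac1r - 1 .
\]

The following is \cite[Thm.\ 1.1]{GHR}.

\begin{thm} \label{T:main}
Consider the action of $P(\bd)$ on $\frq_u(\ba,\bd)$.
\begin{enumerate}
\item For each pair $(\ba,\bd)$ in Table \ref{Tab:inf} there are infinitely many
orbits.
\item For each $\ba$ in Table \ref{Tab:fin} and every $\bd$ there are finitely
many orbits.
\item Up to reversal, every $\ba \in \Z_{\ge1}^3$ satisfies either
$\ba \le \ba'$ for some $\ba'$ in Table \ref{Tab:fin}, or $\ba \ge \ba'$ for some
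$\ba'$ in Table \ref{Tab:inf}. The number of orbits is finite for every $\bd$
under the first alternative, and infinite for some $\bd$ under the second.
\end{enumerate}
\end{thm}

\renewcommand{\arraystretch}{1.2}
\begin{table}[hbt]
\begin{tabular}{|c|c|c|}
\hline $\ba$ & $\bd = (\bd^1;\bd^2;\bd^3)$ & $(p,q,r)$ \\
\hline\hline $(1,3,5)$ & $(3;\,2,2,2;\,1,1,1,1,1)$ & $(2,3,6)$ \\
\hline $(1,4,3)$ & $(2;\,1,1,1,1;\,1,1,1)$ & $(2,4,4)$ \\
\hline $(1,6,2)$ & $(3;\,1,1,1,1,1,1;\,2,2)$ & $(2,6,3)$ \\
\hline $(2,2,5)$ & $(2,2;\,3,3;\,1,1,1,1,1)$ & $(3,2,6)$ \\
\hline $(2,3,2)$ & $(1,1;\,1,1,1;\,1,1)$ & $(3,3,3)$ \\
\hline $(3,2,3)$ & $(1,1,1;\,2,2;\,1,1,1)$ & $(4,2,4)$ \\
\hline
\end{tabular}
\bigskip \caption{Infinite cases} \label{Tab:inf}
\end{table}

\begin{table}[hbt]
\begin{tabular}{|c||c|c|c|c|c|c|}
\hline $\ba$ & $(1,2,a)$ & $(1,a,1)$ & $(a,1,b)$ & $(1,3,4)$ & $(1,5,2)$ &
$(2,2,4)$ \\
\hline $(p,q,r)$ & $(2,2,a+1)$ & $(2,a,2)$ & $(a+1,1,b+1)$ & $(2,3,5)$ &
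$(2,5,3)$ & $(3,2,5)$ \\
\hline
\end{tabular}
\bigskip \caption{Finite cases, with $a,b \ge 1$ arbitrary} \label{Tab:fin}
\end{table}

\begin{rem}
The listed values of $(p,q,r)$ show that $\chi = 0$ throughout Table
\ref{Tab:inf} and $\chi > 0$ throughout Table \ref{Tab:fin}. What we actually
prove, without reference to the tables, is that {\em the number of orbits is
finite for every $\bd$ if and only if $\chi(\ba) > 0$}.
\end{rem}

Section \ref{S:proof} contains the proof. For (1) we use the dimension count of
\cite{GHR}, but apply it to every $\ba$ with $\chi(\ba) \le 0$ by means of one
formula for $\bd$. This makes the embeddings of module categories used there
for (3) unnecessary.

The substantial part is (2). The proof in \cite{GHR}, which is the only earlier
one known to us, passes to $\Delta$-filtered modules over a quasi-hereditary
algebra and invokes the existence of almost split sequences for them. It then
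uses coverings to knit six Auslander--Reiten quivers, with one sample member
standing for each of the three infinite families. Our observation is that an
element of $\frq_u$ defines two flags in $k^{n_2}$, and that these determine its
orbit up to finitely many possibilities (Lemma \ref{L:fibre}). The proof is
Gaussian elimination. Together with the flag defined by $P$, we then have three
flags with $p$, $q$ and $r$ steps, and these have finitely many relative
positions if $\chi(\ba) > 0$.

This last fact is a special case of Gabriel's theorem \cite{Ga}, as explained by
Magyar, Weyman and Zelevinsky \cite{MWZ}; see \cite{FN} for a recent application
of their method to another orbit problem. We include its short classical proof
in the appendix. Beyond linear algebra, the whole argument then rests only on
Fitting's lemma and on basic facts about orbits of algebraic groups. We do not
discuss orbit closures, which the quivers in \cite{GHR} also determine.

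\section{Proof of Theorem \ref{T:main}} \label{S:proof}

Write $P = P(\bd)$, $\frq_u = \frq_u(\ba,\bd)$ and $P_i = P(\bd^i)$. Then
$P = H \ltimes Q_u$, where $H = P_1 \times P_2 \times P_3$ is embedded block
diagonally. We denote elements of $\frq_u$ and of $Q_u$ by
\[
(A,B,C) = \begin{pmatrix} 0&A&C\\ 0&0&B\\ 0&0&0 \end{pmatrix}
\qquad\text{and}\qquad
u = \begin{pmatrix} 1&X&Z\\ 0&1&Y\\ 0&0&1 \end{pmatrix}.
\]
Conjugation by $h = (h_1,h_2,h_3) \in H$ and by $u$ is given by
\begin{align}
h \cdot (A,B,C) &= (h_1Ah_2^{-1},\ h_2Bh_3^{-1},\ h_1Ch_3^{-1}), \label{e:H} \\
u \cdot (A,B,C) &= (A,\ B,\ C + XB - AY). \label{e:U}
\end{align}

\subsection*{Proof of (1)}
Every row of Table \ref{Tab:inf} is an instance of the following lemma.

\begin{lem} \label{L:inf}
Suppose that $\chi(\ba) \le 0$, and let $m = \lcm(p,q,r)$. Take all entries of
$\bd^1$, $\bd^2$ and $\bd^3$ equal to $m/p$, $m/q$ and $m/r$, respectively. Then
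$P$ has infinitely many orbits on $\frq_u$.
\end{lem}

\begin{proof}
By \eqref{e:H} and \eqref{e:U}, it is enough to show that $H$ has infinitely
many orbits on the space $R$ of pairs $(A,B)$. A block upper-triangular group
with $a$ diagonal blocks of size $d$ has dimension $a(a+1)d^2/2$. Hence
\[
\dim H = \frac{m^2}{2}\Bigl(3 - \frac1p + \frac1q - \frac1r\Bigr),
\qquad
\dim R = n_2(n_1+n_3) = m^2\Bigl(2 - \frac1p - \frac1r\Bigr),
\]
and $\dim H - \dim R = m^2\chi(\ba)/2 \le 0$. As the scalars in $H$ fix $R$
pointwise, every orbit has dimension less than $\dim R$. So finitely many orbits
cannot cover $R$.
\end{proof}

\subsection*{Proof of (2)}
An {\em $s$-flag} in a vector space $V$ is a chain of subspaces
$0 = F_0 \sub F_1 \sub \dots \sub F_s = V$, where repetitions are allowed.

Let $V = k^{n_2}$ and $(A,B,C) \in \frq_u$. Cut $A$ into horizontal strips
$A_1,\dots,A_{a_1}$, with heights given by $\bd^1$, and cut $B$ into vertical
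strips $B_1,\dots,B_{a_3}$, with widths given by $\bd^3$. Define a $p$-flag
$U(A)$ and an $r$-flag $W(B)$ in $V$ by
\begin{align*}
U_i(A) &= \ker A_i \cap \dots \cap \ker A_{a_1} && (1 \le i \le a_1), \\
W_j(B) &= \im B_1 + \dots + \im B_j && (1 \le j \le a_3).
\end{align*}
The next lemma holds for all $\ba$ and $\bd$.

\begin{lem} \label{L:fibre}
For any $p$-flag $U$ and $r$-flag $W$ in $V$, the set
\[
S(U,W) = \{ (A,B,C) \in \frq_u \mid U(A) = U,\ W(B) = W \}
\]
meets only finitely many $P$-orbits.
\end{lem}

\begin{proof}
We bring an arbitrary $(A,B,C) \in S(U,W)$ into one of finitely many forms.

{\em Step 1: normalizing $A$ and $B$.}
For $1 \le j \le a_3$, fix vectors in $W_j$ whose classes form a basis of
$W_j/W_{j-1}$. The columns of $B_j$ span this quotient, so there are at least as
many columns as chosen vectors. Let $B^0$ be the matrix of the same shape as $B$
whose $j$th strip consists of the chosen vectors, padded with zero columns. It
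depends only on $W$, and its non-zero columns are linearly independent.

The group $P_3$ allows all invertible column operations within a strip, and the
addition of a multiple of a column to a column in a later strip. Operations of
the first kind make $B_j$ congruent to $B^0_j$ modulo $W_{j-1}$. Operations of
the second kind remove the difference, because the earlier strips span
$W_{j-1}$. So we may assume that $B = B^0$.

The rows of $A_i,\dots,A_{a_1}$ span the annihilator of $U_i$. The same argument
therefore applies to $P_1$ and the rows of $A$, starting with the bottom strip,
and it leaves $B$ unchanged. So we may also assume that $A = A^0$, where $A^0$
depends only on $U$ and its non-zero rows are linearly independent.

{\em Step 2: clearing entries of $C$.}
Let $I$ index the zero rows of $A^0$, and let $J$ index the zero columns of
$B^0$. By linear independence, as $X$ varies, $XB^0$ runs through all
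$n_1 \times n_3$ matrices whose columns indexed by $J$ vanish. Likewise $A^0Y$
runs through all those whose rows indexed by $I$ vanish. By \eqref{e:U} we may
thus assume that $C$ is zero outside $I \times J$.

{\em Step 3: reducing the rest of $C$.}
An invertible upper-triangular $n_1 \times n_1$ matrix that agrees with the
identity outside $I \times I$ lies in $P_1$. It fixes $A^0$, since it only
combines zero rows. The analogous matrices for $J \times J$ lie in $P_3$ and fix
$B^0$. We may therefore multiply the $I \times J$ submatrix of $C$ on either
side by any invertible upper-triangular matrix, without changing anything else.
Take the lowest non-zero entry of its first non-zero column, scale it to $1$,
and clear the entries above it and to its right. Repeat with the remaining rows
and columns. At the end every entry of $C$ is $0$ or $1$, which leaves finitely
many possibilities for $(A^0,B^0,C)$.
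\end{proof}

We combine this with the classical fact proved in Appendix \ref{S:flags}.

\begin{lem} \label{L:flags}
Let $V$ be a finite-dimensional vector space and suppose that
$1/p + 1/q + 1/r > 1$. Then $\GL(V)$ has finitely many orbits on triples
consisting of a $p$-flag, a $q$-flag and an $r$-flag in $V$.
\end{lem}

Now let $\chi(\ba) > 0$ and let $\bd$ be arbitrary. The group $P_2$ is the
stabilizer in $\GL(V)$ of a $q$-flag $E$. Two pairs $(U,W)$ are $P_2$-conjugate
exactly when the triples $(U,E,W)$ are $\GL(V)$-conjugate, so Lemma
\ref{L:flags} gives a finite set of representatives for the $P_2$-orbits on
pairs. For $g \in P_2$ we have $U(Ag^{-1}) = gU(A)$ and $W(gB) = gW(B)$. Hence
every $P$-orbit in $\frq_u$ meets $S(U,W)$ for one of these representatives. By
Lemma \ref{L:fibre}, {\em the number of $P$-orbits is finite whenever
$\chi(\ba) > 0$}. In particular, (2) holds.

\subsection*{Proof of (3)}
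The function $\chi$ is invariant under reversal and decreasing in each $a_i$.
So $\chi(\ba) > 0$ under the first alternative, and we have just shown that the
number of orbits is then finite for every $\bd$. Under the second alternative
$\chi(\ba) \le 0$, and Lemma \ref{L:inf} provides a $\bd$ with infinitely many
orbits.

It remains to see that one of the alternatives holds. We may assume that
$a_1 \le a_3$, and that $\ba$ is not of the form $(a,1,b)$, $(1,2,a)$ or
$(1,a,1)$. If $a_1 \ge 2$, then $\ba \ge (2,3,2)$, or $\ba \ge (3,2,3)$, or
$\ba = (2,2,c)$ for some $c$. If $a_1 = 1$, then $\ba \ge (1,4,3)$, or
$\ba = (1,3,c)$, or $\ba = (1,c,2)$. The three families with a parameter $c$
meet Table \ref{Tab:fin} at $c = 4,4,5$, respectively, and Table \ref{Tab:inf}
at the next values $c = 5,5,6$. This finishes the proof of Theorem
\ref{T:main}. \qed

\begin{rem}
Lemma \ref{L:fibre} also decides finiteness for each individual pair
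$(\ba,\bd)$, a problem left open in \cite[Rem.\ 1.2(iii)]{GHR}: {\em there are
infinitely many orbits if and only if deleting and decreasing entries of
$\bd^1,\bd^2,\bd^3$ can produce the three segments of a row of Table
\ref{Tab:inf}, in the given or the reverse order.}

Indeed, $P_1$, $P_3$ and $Q_u$ do not change $U(A)$ or $W(B)$. So, by Lemma
\ref{L:fibre}, there are infinitely many $P$-orbits exactly when the triples
$(U(A),E,W(B))$ meet infinitely many $\GL(V)$-orbits. Call the numbers
$\dim F_i/F_{i-1}$ the {\em jumps} of a flag $F$. The construction in Step~1
shows that $(U,W)$ occurs exactly when the last $a_1$ jumps of $U$ are bounded
entrywise by $\bd^1$, and the first $a_3$ jumps of $W$ by $\bd^3$. By
\cite[Thm.\ 2.2, Lem.\ 3.5]{MWZ}, the triples of flags with prescribed jumps form
infinitely many orbits if and only if the following holds for some permutation
$(s_1,s_2,s_3)$ of $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$, with
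$m = \lcm(s_1,s_2,s_3)$: for each $i$, the $i$th flag has at least $s_i$ jumps
of size at least $m/s_i$. In our situation this forces $\bd^1,\bd^2,\bd^3$ to
contain $s_1-1$, $s_2$, $s_3-1$ entries of size at least $m/s_1$, $m/s_2$,
$m/s_3$, respectively, which is the stated condition. Conversely, given such
entries, let $U$ and $W$ jump by $m/s_1$ and $m/s_3$ at the corresponding places
and by $0$ at the other bounded places. As $n_2 \ge m$, the first jump of $U$ is
then at least $m/s_1$ and the last jump of $W$ is at least $m/s_3$, so the
criterion of \cite{MWZ} is met.
\end{rem}

\appendix

\section{Triples of flags} \label{S:flags}

We prove Lemma \ref{L:flags}. The argument is that of Tits, Gabriel and Ringel,
as presented by Crawley-Boevey \cite{CB}, with the extension groups written out
as linear algebra. The passage from flags to a quiver and the sum of squares
below can be found in \cite{MWZ}.

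Form a quiver from the three chains $1 \to 2 \to \dots \to s$, for $s = p,q,r$,
by identifying their last vertices. A representation $M$ consists of
finite-dimensional spaces $M_v$ at the vertices and linear maps
$M_\alpha : M_v \to M_w$ for the arrows $\alpha : v \to w$. The morphisms from
$M$ to $N$ form the kernel of
\[
\delta_{M,N} : \bigoplus_v \Hom_k(M_v,N_v) \to
\bigoplus_{\alpha : v \to w} \Hom_k(M_v,N_w),
\qquad f \mapsto (f_wM_\alpha - N_\alpha f_v)_\alpha .
\]
Put $m_v = \dim M_v$. Along each chain write these numbers as
$m_1,\dots,m_s = m$, and set $m_0 = 0$. Then
\begin{equation} \label{e:tits}
\begin{split}
\dim \End M - \dim \coker \delta_{M,M}
&= \sum_v m_v^2 - \sum_{v \to w} m_vm_w \\
&= \frac12 \Bigl( \sum_{\text{chains}} \ \sum_{i=1}^s (m_i - m_{i-1})^2
- m^2 \Bigr).
\end{split}
\end{equation}
This is positive for $M \ne 0$. For $m = 0$ that is clear. For $m > 0$, each
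inner sum is at least $m^2/s$ by the Cauchy--Schwarz inequality, and
$1/p + 1/q + 1/r > 1$.

We claim that {\em $\delta_{M,M}$ is surjective for every indecomposable $M$}.
Let $M$ be a counterexample of least total dimension. By \eqref{e:tits},
$\dim \End M \ge 2$. Subtracting an eigenvalue from a non-scalar endomorphism
gives one that is neither zero nor invertible. So a non-zero endomorphism
$\theta$ of least rank is not invertible, and by Fitting's lemma it is
nilpotent. Then $\theta^2$ has smaller rank than $\theta$, so $\theta^2 = 0$ and
$\im\theta \sub \ker\theta$. Choose an indecomposable direct summand $K$ of
$\ker\theta$, with projection $\pi : \ker\theta \to K$, such that
$\phi = \pi\theta \ne 0$. As $K \sub M$, we may view $\phi$ as an endomorphism of
$M$, and minimality of the rank gives $\ker\phi = \ker\theta$.

Extend $\pi$ to linear maps $\sigma_v : M_v \to K_v$ in any way. Since $\pi$ is
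a morphism, $\delta_{M,K}(\sigma)_\alpha$ vanishes on $\ker\phi_v$ for each
$\alpha : v \to w$. It therefore equals $\xi_\alpha\phi_v$ for some linear map
$\xi_\alpha : K_v \to K_w$. As $K$ is indecomposable and smaller than $M$, we
have $\xi = \delta_{K,K}(f)$ for some $f$. Since $\phi$ is a morphism,
$\delta_{M,K}(f\phi)_\alpha = \xi_\alpha\phi_v$ as well. Thus $\sigma - f\phi$ is
a morphism $M \to K$, and it is the identity on $K$. This makes $K$ a proper
non-zero direct summand of $M$, a contradiction which proves the claim.

The group $\prod_v \GL(M_v)$ acts by change of basis on the vector space of all
representations on the spaces $M_v$, and $\delta_{M,M}$ is the differential at
the identity of the orbit map of $M$. By the claim, the orbit of an
indecomposable $M$ is dense, and hence open. Two non-empty open subsets meet, so
an indecomposable is determined up to isomorphism by the numbers $m_v$. Every
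representation is a direct sum of indecomposables. Consequently there are only
finitely many isomorphism classes of representations with all $m_v \le \dim V$.

A triple of flags in $V$ is such a representation, with the inclusions as maps.
An isomorphism between two of them is, at the common vertex, an element of
$\GL(V)$ carrying one triple to the other. Lemma \ref{L:flags} follows. \qed

\end{document}
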